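\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tlt}{\tilde\theta}
\newcommand{\symm}{\mathrm{symm}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\Large Sparse Multi-Reference Alignment: Small Ball Estimates,\\
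the Information Inequality and Arbitrary Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
In the Multi-Reference Alignment (MRA) model, a signal of length $L$ is
observed through random cyclic shifts and Gaussian noise of level $\sigma$.
Ghosh and Rigollet showed that a restricted maximum likelihood estimator has
asymptotic sample complexity $\sigma^4$ for collision-free signals, and for
generic symmetric signals of sparsity $\log^9L\le s\le L/\log^5L$. In their
result the estimation rate depends on $s$ as $O_p(1)$ and $O_p(s^{3.5})$
respectively. We give a short, self-contained proof. For symmetric signals,
one weighted small ball estimate takes the place of the uniform uncertainty
principle, the search for a good set of frequencies and the arithmetic
analysis of the support. The passage from the second moment to the likelihood
uses the Cram\'er--Rao inequality for one quadratic statistic. The argument
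works for every symmetric support with at least three points, and it improves
$s^{3.5}$ to $s/\delta$, where $\delta$ bounds the probability of the
exceptional signals.}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The MRA problem}

Multi-Reference Alignment is a basic model of estimation under a latent group
action, studied largely because of its kinship with cryo-electron microscopy.
The unknown is a signal $\theta_0:\Z_L\to\R$, and the data are
\[
y_i=R_{g_i}\theta_0+\sigma z_i,\qquad i=1,\dots,n.
\]
Here $(R_g\theta)(j)=\theta(j+g)$, the $g_i$ are uniform on $\Z_L$, the $z_i$
are standard Gaussian vectors in $\R^L$, and all of these are independent.
The density of one observation and the log likelihood are
\[
p_\theta(y)=\frac1L\sum_{g\in\Z_L}
\frac{e^{-\|y-R_g\theta\|^2/2\sigma^2}}{(2\pi\sigma^2)^{L/2}},
\qquad
\cL(\theta)=\sum_{i=1}^n\log p_\theta(y_i).
\]
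Both are unchanged when $\theta$ is shifted, so the error is measured by
\[
\varrho(\theta,\theta_0)=\frac1{\sqrt L}\min_{g\in\Z_L}\|R_g\theta-\theta_0\|.
\]
An error of order $\sigma^a/\sqrt n$ is referred to as a sample complexity of
$\sigma^{2a}$.

The sample complexity at high noise is governed by the moments of the
observations \cite{BNR}, and for generic signals it is $\sigma^6$ \cite{PWBRS}.
Ghosh and Rigollet \cite{GR} proved that sparsity can lower it to $\sigma^4$.
They treat a \emph{dilute} regime, where the support has no repeated
differences, and a \emph{moderate} regime of random symmetric signals with up
to $L/\log^5L$ non-zero entries. The second regime accounts for most of their
work. Ghosh, Mukherjee and Pan \cite{GMP} later obtained minimax bounds in the
dilute regime, and Bendory and Edidin \cite{BE} studied recovery from the
second moment for signals that are sparse in a generic basis. We know of no
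other proof of the moderate-regime theorem, with its dependence on the
sparsity, than the original one.

In this paper we reprove the upper bounds of \cite{GR} in both regimes, namely
Theorems 4, 6 and 8 and Corollary 7 there. No result from the MRA or compressed
sensing literature is used. The complementary lower bound of \cite{GR} for
signals of full support is not discussed.

\subsection{Estimation rates for sparse signals}

\subsubsection{Notation and restricted MLEs}

We write $\|\cdot\|$ for the Euclidean norm, $*$ for cyclic convolution, and
$\hat h(\xi)=\sum_jh(j)e^{-2\pi ij\xi/L}$. Thus
$\widehat{\theta*h}=\hat\theta\hat h$ and
$\|h\|^2=\frac1L\sum_\xi|\hat h(\xi)|^2$. The periodic autocorrelation of
$\theta$, and its derivative in the direction $h$, are
\[
\cA_\theta(l)=\sum_j\theta(j)\theta(j+l),\qquad
(J_\theta h)(l)=\sum_j\big[\theta(j)h(j+l)+h(j)\theta(j+l)\big].
\]
A signal is \emph{symmetric} if $\theta(-j)=\theta(j)$ for all $j$. For
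symmetric $\theta$ and $h$ we have $J_\theta h=2\,\theta*h$.

Given a class $\cT\subset\R^L$ containing $\theta_0$, the \emph{restricted MLE}
$\tlt_n$ is a measurable maximiser of $\cL$ over $\cT$. We only use that
$\tlt_n\in\cT$ and $\cL(\tlt_n)\ge\cL(\theta_0)$.

\begin{defi}
A class $\cT$ is \emph{admissible} if there are $0<m\le M<\infty$ such that
$m\le|\theta(j)|\le M$ for all $\theta\in\cT$ and all $j\in\supp(\theta)$.
\end{defi}

The classes over which the likelihood is maximised in
\cite[Definition 3 and Lemma 9]{GR} are admissible, and those of Lemma 9 consist
of symmetric signals. Their other defining conditions will not be needed for
the competitors of $\theta_0$. As in \cite{GR}, $n\to\infty$ with $L$, $\sigma$
and $\theta_0$ fixed. In statements about $\tlt_n$, the symbol $\Prob$ refers
to the observations only.

\subsubsection{The \textit{dilute} regime: collision-free signals}

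A signal is \emph{collision-free} if the differences $j-i$, over ordered pairs
of distinct points of its support, are distinct in $\Z_L$.

\begin{thm}\label{thm:dilute}
Let $\cT$ be admissible with constants $m,M$, and let $\eps>0$. Let
$\theta_0\in\cT$ be collision-free, with support of size
$s\ge(2+\eps)M^2/m^2$. Then for all $\sigma\ge\|\theta_0\|$ and $x>0$,
\[
\limsup_{n\to\infty}\Prob\big[\sqrt n\,\varrho(\tlt_n,\theta_0)>x\sigma^2\big]
\le\frac{27(2+\eps)}{\eps m^2x^2}.
\]
\end{thm}

Hence $\sqrt n\,\varrho(\tlt_n,\theta_0)=O_p(\sigma^2)$ for
$\sigma\ge M\sqrt L$, with constants free of $s$ and $L$. This is Theorem 4
together with Theorem 8(i) of \cite{GR}.

\subsubsection{The \textit{moderate} regime: symmetric signals with arbitrary support}

Let $\Xi=-\Xi$ be a subset of $\Z_L$ and let $\zeta>0$. A signal has law
$N^{\symm}_\Xi(0,\zeta^2I)$ if it vanishes off $\Xi$, is constant on each set
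$\{j,-j\}\subset\Xi$, and takes independent $N(0,\zeta^2)$ values on these
sets.\footnote{For even $L$, the convention of \cite{GR} puts the value $0$ at
$L/2$. This is the case $L/2\notin\Xi$.} The following is the main result.

\begin{thm}\label{thm:symm}
Let $\Xi=-\Xi$ have $k\ge3$ elements, let
$\theta_0\sim N^{\symm}_\Xi(0,\zeta^2I)$, and let $0<\delta<1$. With probability
at least $1-\delta$ in $\theta_0$, the following holds. For every admissible
class $\cT\ni\theta_0$ of symmetric signals, all $\sigma\ge\|\theta_0\|$ and
all $x>0$,
\[
\limsup_{n\to\infty}\Prob\big[\sqrt n\,\varrho(\tlt_n,\theta_0)>x\sigma^2\big]
\le\frac{108\,k^2}{\delta^2\zeta^2x^2}.
\]
\end{thm}

The heart of the proof is a bound on convolution with $\theta_0$. Let $H_\Xi$
be the space of symmetric signals that vanish off $\Xi$.

\begin{lem}\label{lem:conv}
In the setting of Theorem~\ref{thm:symm}, with probability at least $1-\delta$,
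\[
\|\theta_0*h\|^2\ge\frac{\delta^2\zeta^2}{8k}\,\|h\|^2
\qquad\text{for all }h\in H_\Xi.
\]
\end{lem}

\subsubsection{Dependence on sparsity}

In \cite{GR} the support is also random, and $\theta_0$ has law
$N^{\symm}_\Xi(0,\zeta^2I)$ given $\Xi$. The support is \emph{typically
$s$-sparse} if $\alpha s\le|\Xi|\le\beta s$ with high probability, for fixed
$\alpha,\beta>0$. Here ``with high probability'' means with probability tending
to $1$ as $L\to\infty$. There are two main examples. One is the interval
$\Xi=\{-s,\dots,s\}$ with $s<L/2$. The other is the \emph{symmetric
Bernoulli--Gaussian} model, where $\Xi=\Xi_0\cup(-\Xi_0)$ and $\Xi_0$ contains
each integer $0\le j<L/2$ independently with probability $s/L$.

\begin{cor}\label{cor:generic}
Let $s=s(L)\to\infty$ and $\delta=\delta(L)\to0$, and let $\Xi$ be typically
$s$-sparse, as it is in both examples above. With high probability in
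$\theta_0$, for all $\sigma\ge\sigma_0(L):=\zeta L$ and every admissible class
$\cT\ni\theta_0$ of symmetric signals,
\[
\sqrt n\,\varrho(\tlt_n,\theta_0)=O_p(\sigma^2s/\delta)
\qquad\text{as }n\to\infty,
\]
with constants depending only on $\beta$ and $\zeta$. Moreover, there is a
deterministic compact class of this kind that contains $\theta_0$ with high
probability.
\end{cor}

Taking $\delta=1/s$ gives $O_p(\sigma^2s^2)$. This contains Theorem 6,
Corollary 7 and Theorem 8(ii) of \cite{GR}, where the bound is
$O_p(\sigma^2s^{3.5})$. Those results assume $\log^9L\le s\le L/\log^5L$. They
also rest on \emph{cosine genericity} of the support, a lower bound on
$\sum_{j\in\Xi}\cos^2(2\pi j\xi/L)$ that is uniform in $\xi$. Neither condition
is needed here. We do not claim that our exponent of $s$ is optimal.

\subsection{Main ideas and ingredients}

We keep the starting point of \cite{GR}. Signals of $\cT$ close to $\theta_0$
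have the same support, so one needs a lower bound for $J_{\theta_0}$ on that
support. In the symmetric case $J_{\theta_0}$ is the Fourier multiplier
$2\hat\theta_0$, and the obstacle is the set of frequencies where
$\hat\theta_0$ is small.

\subsubsection{A weighted small ball estimate}

Ghosh and Rigollet show by a first moment argument that there are few such
frequencies. They then construct a frequency set that avoids all of them and
satisfies the uniform uncertainty principle of Rudelson and Vershynin
\cite{RV}. This construction is responsible for both restrictions on $s$.

It is enough to know that the bad frequencies carry at most half of the energy
of any $h\in H_\Xi$. We bound their share by Cauchy--Schwarz, as in the
elementary uncertainty principle of Donoho and Stark \cite{DS}. The additional
observation is that the same vector $c_\xi$ controls both the size of
$\hat h(\xi)$ and the variance of $\hat\theta_0(\xi)$. A frequency can carry
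energy proportional to $\|c_\xi\|^2$, while it is bad with probability at most
proportional to $1/\|c_\xi\|$. The product stays bounded when $c_\xi$
degenerates, and so no arithmetic information on $\Xi$ is required.

\subsubsection{The information inequality}

In \cite{GR}, the second moment is linked to the likelihood through the moment
tensor bounds on the Kullback--Leibler divergence from \cite{BNR}, after a
centring step. We apply the Cram\'er--Rao inequality to one quadratic
statistic. This is an infinitesimal, degree two form of the polynomial tests
of \cite{BNR}. Bounding Fisher information from below in this way is
classical; see \cite{SMN}. Its relation to derivatives of moments in
MRA and related models is developed in \cite{ABL,FLSWX,BBE}. The last step,
consistency followed by a Taylor expansion, is the standard one
\cite[Chapter 5]{vdV}, and appears for MRA in \cite{BNR,GMP}. We include it in
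full. The short computation for collision-free signals in
Section~\ref{sec:dilute} is that of \cite[Lemma 5]{GR}.

\subsection{Connection to phase retrieval}

Crystallographic phase retrieval asks for a sparse signal given its
autocorrelation, and \cite{GR} deduces local uniqueness for this problem from
its second moment bounds. The same deduction applies here. We have
$\cA_{\theta_0+h}-\cA_{\theta_0}=J_{\theta_0}h+\cA_h$ and
$\|\cA_h\|\le\sqrt L\|h\|^2$. So on the event of Lemma~\ref{lem:conv},
\[
\|\cA_{\theta_0+h}-\cA_{\theta_0}\|\ge\frac{\delta\zeta}{2\sqrt{2k}}\,\|h\|
\qquad\text{for all sufficiently small }h\in H_\Xi .
\]
For stability results on random supports that extend the collision-free
estimates of \cite{GR}, see the recent work of Zhang and Zhang \cite{ZZ}.

\section{Rates of estimation and the Fisher information}

The Fisher information at $\theta_0$ is the quadratic form
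\[
I(h)=\E\big[u_h(Y)^2\big],\qquad
u_h(y)=\big\langle\nabla_\theta\log p_\theta(y)|_{\theta=\theta_0},\,h\big\rangle,
\qquad Y\sim p_{\theta_0}.
\]
It is bounded below by the linearised autocorrelation.

\begin{lem}\label{lem:fisher}
For all $\theta_0,h\in\R^L$ and $\sigma>0$,
\[
I(h)\ge\frac{\|J_{\theta_0}h\|^2}{L\,(2\sigma^4+4\sigma^2\|\theta_0\|^2)}.
\]
\end{lem}

This reduces both theorems to the two conditions of the next proposition.

\begin{prop}\label{prop:rate}
Let $\cT\subset\R^L$ be bounded, let $\theta_0\in\cT$, and let $H\subset\R^L$
be a subspace of dimension $d$. Suppose that for some $r,\kappa>0$:
\begin{itemize}
\item[(i)] if $\theta\in\cT$, $g\in\Z_L$ and $\|R_g\theta-\theta_0\|<r$, then
$R_g\theta-\theta_0\in H$;
\item[(ii)] $\|J_{\theta_0}h\|\ge\kappa\|h\|$ for all $h\in H$.
\end{itemize}
Then for all $\sigma\ge\|\theta_0\|$ and $x>0$,
\[
\limsup_{n\to\infty}\Prob\big[\sqrt n\,\varrho(\tlt_n,\theta_0)>x\sigma^2\big]
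\le\frac{54\,d}{\kappa^2x^2}.
\]
\end{prop}

Both statements are proved in Section~\ref{sec:stat}.

\section{The dilute regime of sparsity}\label{sec:dilute}

\begin{proof}[Proof of Theorem~\ref{thm:dilute}]
Let $\Xi=\supp(\theta_0)$, and let $H$ be the $s$-dimensional space of signals
vanishing off $\Xi$. Two signals whose non-zero entries have modulus at least
$m$, and whose distance is less than $m$, have the same support. So condition
(i) of Proposition~\ref{prop:rate} holds with $r=m$.

Let $h\in H$. For distinct $i,j\in\Xi$, the difference $j-i$ arises from no
other pair, so $(J_{\theta_0}h)(j-i)=\theta_0(i)h(j)+h(i)\theta_0(j)$. Summing
the squares over these pairs,
\[
\|J_{\theta_0}h\|^2
\ge2\|\theta_0\|^2\|h\|^2+2\langle\theta_0,h\rangle^2-4\sum_i\theta_0(i)^2h(i)^2
\ge2(sm^2-2M^2)\|h\|^2 .
\]
Hence (ii) holds with $\kappa^2=2sm^2\eps/(2+\eps)$, and
Proposition~\ref{prop:rate} gives the result.
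\end{proof}

\section{The regime of moderate sparsity and small ball estimates}

\subsection{Proof of Lemma~\ref{lem:conv} and Theorem~\ref{thm:symm}}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
For $\xi\in\Z_L$, let $c_\xi(j)=\cos(2\pi j\xi/L)$ on $\Xi$, and $c_\xi(j)=0$
elsewhere. Then $\|c_\xi\|\le\sqrt k$, and
$\hat h(\xi)=\langle h,c_\xi\rangle$ for all $h\in H_\Xi$. In particular
$\hat\theta_0(\xi)$ is a centred real Gaussian. Its variance is at least
$\zeta^2\|c_\xi\|^2$, since a set $\{j,-j\}$ of size $q\in\{1,2\}$ contributes
$q^2\zeta^2c_\xi(j)^2$ to the variance and $q\,c_\xi(j)^2$ to $\|c_\xi\|^2$.
Bounding the Gaussian density by its maximum, we get for $t>0$
\begin{equation}\label{eq:smallball}
\|c_\xi\|^2\,\Prob\big[|\hat\theta_0(\xi)|<t\big]
\le\frac{t\|c_\xi\|}{\zeta}\le\frac{t\sqrt k}{\zeta},
\end{equation}
which holds trivially if $c_\xi=0$. Put
\[
t=\frac{\delta\zeta}{2\sqrt k},\qquad
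w=\frac1L\sum_{\xi:\,|\hat\theta_0(\xi)|<t}\|c_\xi\|^2 .
\]
By \eqref{eq:smallball}, $\E w\le\delta/2$. So $w\le1/2$ with probability at
least $1-\delta$, by Markov's inequality.

Now let $h\in H_\Xi$. Where $|\hat\theta_0(\xi)|\ge t$ we use
$|\hat h(\xi)|\le|\hat\theta_0(\xi)\hat h(\xi)|/t$, and elsewhere we use
$|\hat h(\xi)|\le\|c_\xi\|\|h\|$. Parseval's identity gives
\[
\|h\|^2=\frac1L\sum_\xi|\hat h(\xi)|^2\le\frac{\|\theta_0*h\|^2}{t^2}+w\|h\|^2 .
\]
If $w\le1/2$, then $\|\theta_0*h\|^2\ge t^2\|h\|^2/2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symm}]
We apply Proposition~\ref{prop:rate} with $H=H_\Xi$, so that $d\le k$. Since
$J_{\theta_0}h=2\,\theta_0*h$, Lemma~\ref{lem:conv} gives (ii) with
$\kappa^2=\delta^2\zeta^2/(2k)$, with probability at least $1-\delta$.

It remains to check (i). Almost surely $\supp(\theta_0)=\Xi$ and
\[
\gamma:=\min\big\{|\theta_0(j)-\theta_0(i)|:\ j\in\Xi,\ i\in\Z_L,\ i\ne\pm j\big\}>0 .
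\]
Let $\theta\in\cT$, and suppose that $\varphi=R_g\theta$ satisfies
$\|\varphi-\theta_0\|<r:=\min(m,\gamma/2)$. Then $\supp(\varphi)=\Xi$, because
$r\le m$. The symmetry of $\theta$ gives $\varphi(j)=\varphi(-j-2g)$, and hence
$|\theta_0(j)-\theta_0(-j-2g)|<\gamma$. So every $j\in\Xi$ satisfies
$-j-2g=\pm j$, that is, $2g=0$ or $2j=-2g$. The last equation has at most two
solutions $j\in\Z_L$, whereas $k\ge3$. Therefore $2g=0$, the signal $\varphi$
is symmetric, and $\varphi-\theta_0\in H_\Xi$.
\end{proof}

\begin{rem}
If $c_\xi\ne0$ for all $\xi$, as is the case under cosine genericity, the
scaling in $\sigma$ alone needs even less. Almost surely
$\kappa=2\min_\xi|\hat\theta_0(\xi)|$ is positive. Then (ii) holds on the space
$H$ of all symmetric signals by Parseval's identity, and (i) holds with
$r=\gamma/2$ by the argument above. So
$\sqrt n\,\varrho(\tlt_n,\theta_0)=O_p(\sigma^2)$ for every bounded class
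$\cT\ni\theta_0$ of symmetric signals, admissible or not, with constants
depending on $\theta_0$ and $L$.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:generic}}

\begin{proof}
With high probability $3\le|\Xi|\le\beta s$. Also
$\E\|\theta_0\|^2\le\zeta^2L$, so $\|\theta_0\|\le\zeta L$ with probability at
least $1-1/L$. The rate now follows from Theorem~\ref{thm:symm}, applied
conditionally on $\Xi$.

By a union bound, all non-zero entries of $\theta_0$ have modulus at least
$\zeta/L^2$ with probability at least $1-1/L$. For the last assertion we may
therefore take all symmetric signals whose non-zero entries have modulus in
$[\zeta/L^2,\zeta L]$.

Finally we check the two examples. The interval has $2s+1$ points. In the
Bernoulli--Gaussian model, $|\Xi_0|$ is binomial with mean in $[s/2,s]$ and
variance at most $s$, and $|\Xi_0|\le|\Xi|\le2|\Xi_0|$. By Chebyshev's
inequality, $s/4\le|\Xi|\le5s/2$ with probability at least $1-16/s$.
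\end{proof}

\section{Results on the Fisher information and the likelihood}\label{sec:stat}

We first record the regularity of the model. We have
\[
\log\frac{p_\theta(y)}{p_0(y)}=-\frac{\|\theta\|^2}{2\sigma^2}
+\log\Big(\frac1L\sum_ge^{\langle R_{-g}y,\theta\rangle/\sigma^2}\Big).
\]
The $\theta$-derivatives of the last term are cumulants of a random vector of
norm $\|y\|/\sigma^2$. So for $\theta$ in a bounded set, this function and its
first three $\theta$-derivatives are $O(1+\|y\|^3)$, and
$p_\theta(y)=O(e^{-\|y\|^2/4\sigma^2})$. The implied constants do not enter our
final bounds. We may thus differentiate under the integral sign. It follows
that $\E u_h(Y)=0$, that the Hessian of $\log p_\theta(Y)$ at $\theta_0$ has
mean $-I$, and that for every polynomial $Q$,
\begin{equation}\label{eq:cov}
\frac{d}{dt}\Big|_{t=0}\int Q\,p_{\theta_0+th}=\Cov\big(Q(Y),u_h(Y)\big).
\end{equation}

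\begin{proof}[Proof of Lemma~\ref{lem:fisher}]
Let $v=J_{\theta_0}h$, and note that $v(-l)=v(l)$. Consider the statistic
\[
Q(y)=\langle v,\cA_y\rangle=y^{\top}By,\qquad B_{ij}=v(j-i).
\]
The matrix $B$ is symmetric, with Frobenius norm $\|B\|_F^2=L\|v\|^2$. Since
$Q$ is shift invariant, its law under $p_\theta$ is that of
\[
Q(\theta+\sigma z)=\langle v,\cA_\theta\rangle+2\sigma\langle B\theta,z\rangle
+\sigma^2z^{\top}Bz,
\]
with $z$ standard Gaussian. The mean is
$\langle v,\cA_\theta\rangle+\sigma^2\Tr B$, so the left side of \eqref{eq:cov}
equals $\|v\|^2$. The linear and quadratic terms in $z$ are uncorrelated, so
\[
\Var Q(Y)=4\sigma^2\|B\theta_0\|^2+2\sigma^4\|B\|_F^2
\le L\|v\|^2\,(4\sigma^2\|\theta_0\|^2+2\sigma^4).
\]
Cauchy--Schwarz in \eqref{eq:cov} gives $\|v\|^4\le I(h)\Var Q(Y)$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
\emph{Consistency.} By the law of large numbers,
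$\frac1n(\cL(\theta)-\cL(\theta_0))\to-D_{KL}(p_{\theta_0}\|p_\theta)$ almost
surely. The convergence is uniform on bounded sets, since the gradient bound
above makes these functions uniformly Lipschitz there. The limit is continuous.
It is negative off the orbit of $\theta_0$, because $p_\theta$ determines the
uniform measure on the orbit of $\theta$ (divide its Fourier transform by that
of the Gaussian). For each $\eta>0$ the limit is therefore bounded above by a
negative constant on the compact set
$\{\theta\in\overline{\cT}:\varrho(\theta,\theta_0)\ge\eta\}$. Since
$\cL(\tlt_n)\ge\cL(\theta_0)$, we conclude that
$\varrho(\tlt_n,\theta_0)\to0$.

\emph{Rate.} Let $h_n=R_g\tlt_n-\theta_0$, with $g$ chosen to minimise the
norm. Then $h_n\to0$, and by (i), $h_n\in H$ with probability tending to $1$.
Write $S_n(h)=\frac1n\sum_iu_h(y_i)$. Taylor's formula, the law of large numbers
for the Hessian at $\theta_0$, and the bound on third derivatives give
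\[
0\le\frac1n\big(\cL(\theta_0+h_n)-\cL(\theta_0)\big)
=S_n(h_n)-\frac12I(h_n)+o_p(1)\|h_n\|^2 .
\]
By Lemma~\ref{lem:fisher}, condition (ii) and $\sigma\ge\|\theta_0\|$,
\begin{equation}\label{eq:curv}
I(h)\ge\frac{\kappa^2}{6L\sigma^4}\|h\|^2\qquad\text{for }h\in H .
\end{equation}
So with probability tending to $1$ the remainder is at most $I(h_n)/6$, and
then $I(h_n)\le3S_n(h_n)$.

Let $e_1,\dots,e_d$ be a basis of $H$ that is orthonormal for $I$, and put
$W_n=n\sum_aS_n(e_a)^2$. Then $\E W_n=d$, and
$nS_n(h)^2\le W_nI(h)$ on $H$ by Cauchy--Schwarz. Hence, with probability
tending to $1$, we have $nI(h_n)\le9W_n$, and by \eqref{eq:curv},
\[
n\,\varrho(\tlt_n,\theta_0)^2=\frac nL\|h_n\|^2\le\frac{54\,\sigma^4}{\kappa^2}\,W_n .
\]
Markov's inequality for $W_n$ completes the proof.
\end{proof}

\begin{thebibliography}{PWB+19}

\bibitem[ABL+19]{ABL}
E.~Abbe, T.~Bendory, W.~Leeb, J.~M. Pereira, N.~Sharon and A.~Singer,
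Multireference alignment is easier with an aperiodic translation distribution,
\emph{IEEE Trans. Inform. Theory} \textbf{65} (2019), 3565--3584.

\bibitem[BBE26]{BBE}
A.~Balanov, T.~Bendory and D.~Edidin,
The generalized method of moments is (almost) statistically efficient in
low-SNR Gaussian latent-variable models, arXiv:2605.30095.

\bibitem[BNR17]{BNR}
A.~S. Bandeira, J.~Niles-Weed and P.~Rigollet,
Optimal rates of estimation for multi-reference alignment, arXiv:1702.08546.

\bibitem[BE22]{BE}
T.~Bendory and D.~Edidin,
The sample complexity of sparse multi-reference alignment and single-particle
cryo-electron microscopy, arXiv:2210.15727.

\bibitem[DS89]{DS}
D.~L. Donoho and P.~B. Stark,
Uncertainty principles and signal recovery,
\emph{SIAM J. Appl. Math.} \textbf{49} (1989), 906--931.

\bibitem[FLS+21]{FLSWX}
Z.~Fan, R.~R. Lederman, Y.~Sun, T.~Wang and S.~Xu,
Maximum likelihood for high-noise group orbit estimation and single-particle
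cryo-EM, arXiv:2107.01305.

\bibitem[GMP23]{GMP}
S.~Ghosh, S.~S. Mukherjee and J.~B. Pan,
Minimax-optimal estimation for sparse multi-reference alignment with
collision-free signals, arXiv:2312.07839.

\bibitem[GR23]{GR}
S.~Ghosh and P.~Rigollet,
Sparse multi-reference alignment: phase retrieval, uniform uncertainty
principles and the beltway problem,
\emph{Found. Comput. Math.} \textbf{23} (2023), 1851--1898.
Statements are numbered as in arXiv:2106.12996.

\bibitem[PWB+19]{PWBRS}
A.~Perry, J.~Weed, A.~S. Bandeira, P.~Rigollet and A.~Singer,
The sample complexity of multireference alignment,
\emph{SIAM J. Math. Data Sci.} \textbf{1} (2019), 497--517.

\bibitem[RV08]{RV}
M.~Rudelson and R.~Vershynin,
On sparse reconstruction from Fourier and Gaussian measurements,
\emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 1025--1045.

\bibitem[SMN13]{SMN}
M.~Stein, A.~Mezghani and J.~A. Nossek,
A lower bound for the Fisher information measure, arXiv:1306.2607.

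\bibitem[vdV98]{vdV}
A.~W. van der Vaart, \emph{Asymptotic Statistics},
Cambridge University Press, 1998.

\bibitem[ZZ26]{ZZ}
R.~Zhang and H.~Zhang,
Stability of sparse crystallographic phase retrieval, arXiv:2611.40405.

\end{thebibliography}

\end{document}
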